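\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Bigc}{Big}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
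\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\bEff}{\overline{\Eff}}

\begin{document}

\title{On images and Cox rings of Morrison-Kawamata dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\Q$-factorial image of a Morrison-Kawamata dream space under a surjective morphism is a Morrison-Kawamata dream space. Likewise, the existence of a rational polyhedral fundamental domain for the nef cone passes from a normal projective variety to all of its normal images, and such a variety has only finitely many images of bounded degree. No Calabi-Yau or Galois hypothesis is needed. We also characterize Morrison-Kawamata dream spaces by their Cox rings. This extends theorems of Okawa and Hu-Keel, and answers two questions of Choi, Li, Li and Zhou.
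\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\C$, except in Example~\ref{eg: char p}.

The Morrison-Kawamata cone conjecture \cite{Mor93,Kaw97,Tot10} predicts that the nef and movable cones of a Calabi-Yau variety are rational polyhedral up to symmetry. Choi, Li, Li and Zhou turned this prediction into a definition that makes sense for any variety. The notation is recalled in Section~\ref{sec: pre}.

\begin{definition}[{\cite[Definition 1.2]{CLLZ25}}]\label{def: MKD}
A normal projective variety $X$ is a Morrison-Kawamata dream space (MKD space) if
\begin{enumerate}
\item $X$ is $\Q$-factorial,
\item each effective $\R$-divisor on $X$ has a good minimal model,
\item $\Mov(X)=\PsAut(X)\cdot\Pi$ for some rational polyhedral cone $\Pi$, and
\item local factoriality of canonical models holds on $\Eff(X)$.
\end{enumerate}
\end{definition}

This class contains Mori dream spaces, as well as the Calabi-Yau varieties that satisfy the cone conjecture and the good minimal model conjecture. Mori dream spaces are characterized by their Cox rings \cite{HK00}, and their images are Mori dream spaces \cite{Oka16}. The first two questions of \cite[\S 5.2]{CLLZ25} ask whether MKD spaces have an intrinsic description by Cox rings, and whether the base of a fibration from an MKD space is an MKD space. We answer both, and the second for all surjective morphisms.

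\begin{theorem}\label{thm: image}
Let $X$ be an MKD space and let $X\to Y$ be a surjective morphism onto a normal projective variety. Then $Y$ has a small $\Q$-factorialization which is an MKD space. In particular, if $Y$ is $\Q$-factorial, then $Y$ is an MKD space.
\end{theorem}

The statement for nef cones needs no assumption on minimal models. We say that $X$ has the \emph{nef cone property} if $\Nef(X)_+$ has a rational polyhedral fundamental domain for the action of $\Aut(X)$ on $N^1(X)$.

\begin{theorem}\label{thm: nef}
Let $X\to Y$ be a surjective morphism of normal projective varieties. If $X$ has the nef cone property, then so does $Y$.
\end{theorem}

The main case of both theorems is that of a finite morphism $\pi\colon X\to Y$. Finite generation descends along $\pi$ as in Okawa's work. The new difficulty is to produce symmetries of $Y$. A symmetry of $X$ need not preserve the subfield $\C(Y)$, and if $\pi$ is not Galois, then there is no covering group whose normalizer one could use. We work with the operator $q=\pi^*\pi_*$ on $N^1(X)$ instead. The inequality $\pi^*\pi_*D\geq D$ for effective $D$ forces the centralizer of $q$ to be large (Lemma~\ref{lem: operators}). Each element of the centralizer gives a new finite quotient of $X$, and these quotients form a bounded family. By taking traces of vector fields, we show that they have no moduli (Proposition~\ref{prop: rigidity}). The resulting isomorphisms between quotients are the symmetries we need (Theorem~\ref{thm: symmetries}).

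The same method gives a finiteness theorem of de Franchis-Severi type, with no condition on the Kodaira dimension of the targets.

\begin{theorem}\label{thm: finiteness}
Let $X$ be a normal projective variety with the nef cone property, and let $d\geq1$. Up to isomorphism, only finitely many normal projective varieties $Y$ admit a surjective morphism $X\to Y$ whose general fiber has at most $d$ connected components.
\end{theorem}

Theorems~\ref{thm: nef} and~\ref{thm: finiteness} apply to every MKD space, and in particular to abelian varieties \cite{PS12} and K3 surfaces \cite{Ste85}.

Our last result is the analogue of the theorem of Hu and Keel. A \emph{graded automorphism} of $\Cox(X)$ is a $\C$-algebra automorphism that permutes the graded pieces through an automorphism of $\Cl(X)$.

\begin{theorem}\label{thm: cox}
Let $X$ be a normal $\Q$-factorial projective variety with finitely generated class group. Then $X$ is an MKD space if and only if $\Cox(X)$ is spanned, as a vector space, by the images of one finitely generated graded subalgebra under graded automorphisms.
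\end{theorem}

We comment on earlier work. Theorem~\ref{thm: image} was known for birational contractions \cite[Theorem 1.7]{CLLZ25}, and we use that case. Gachet \cite{Gac25} asked whether the movable cone conjecture passes from a Calabi-Yau pair to its quotients by finite groups, and proved this for a class of pairs by means of well-clipped cones. Our treatment of fibrations uses stabilizers of faces, following \cite{Loo14,GLSW}. For Calabi-Yau varieties, the link between symmetries and finiteness of polarized models appears in \cite{Ste85,Ser26,Xu26}. Averaging a derivation by the trace is a classical device. Oda, Y\'a\~nez and Z\'u\~niga \cite{OYZ26} developed geometric invariant theory for Cox rings of MKD spaces and described these rings as limits of finitely generated algebras. Theorem~\ref{thm: cox} gives a condition that is also sufficient.

We do not prove the cone conjecture itself; see \cite{Xu26} for recent progress on it. Our theorems transfer and characterize its conclusion. They concern the full groups $\Aut$ and $\PsAut$, with no boundary divisor prescribed.

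The paper is arranged as follows. Section~\ref{sec: pre} contains the convex geometry and a working criterion for MKD spaces. Section~\ref{sec: finite} treats finite morphisms. Section~\ref{sec: fibrations} treats fibrations and completes the proofs of Theorems~\ref{thm: image} and~\ref{thm: nef}. Theorem~\ref{thm: cox} is proved in Section~\ref{sec: cox}. Section~\ref{sec: examples} gives examples and questions, and Theorem~\ref{thm: finiteness} is proved in Section~\ref{sec: applications}.

\section{Preliminaries}\label{sec: pre}

\subsection{Notation and terminology}\label{subsec: notation}

Apart from parameter spaces and families over them, varieties are normal and projective. A fibration is a surjective morphism with connected fibers; it may be birational. A small $\Q$-factorialization of $Y$ is a birational morphism $Y'\to Y$ that contracts no divisor, with $Y'$ $\Q$-factorial. We identify a prime divisor with its valuation.

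Let $N^1(X)$ be the real vector space of $\R$-Cartier divisors modulo numerical equivalence. It contains the ample, nef, movable, big, effective and pseudo-effective cones, denoted by $\Amp(X)$, $\Nef(X)$, $\Mov(X)$, $\Bigc(X)$, $\Eff(X)$ and $\bEff(X)$. The last of these contains no line. We write $\Gamma_A(X)$ for the image of $\Aut(X)$ in $\mathrm{GL}(N^1(X))$, acting by pushforward. If $X$ is $\Q$-factorial, then $\Gamma_B(X)$ is the image of the pseudo-automorphism group $\PsAut(X)$. It preserves the lattice of classes of Weil divisors.

Weak minimal models, good minimal models and canonical models of divisors are as in \cite[\S 2.2]{CLLZ25}. Definition~\ref{def: MKD}~(4) means the following. Let $P$ be a polytope spanned by rational effective classes, and let $D\geq0$ have class in $P$. Then the map to the canonical model of $D$ factors through the canonical model of every $B\geq0$ whose class lies in $P$ and is sufficiently close to $[D]$.

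We use two standard consequences of the negativity lemma. If $D$ has a good minimal model, then its transform on any weak minimal model is semi-ample. If $N\equiv0$ and the pushforward of $N$ by a birational contraction is $\Q$-Cartier, then this pushforward is numerically trivial. The latter also holds for pushforward by a generically finite surjective morphism, as one sees by summing the conjugates of $N$ on a Galois closure.

\subsection{Geometry of convex cones}

Let $V$ be a finite-dimensional real vector space with a lattice $\Lambda$. Let $C\subset V$ be an open convex cone whose closure $\bar C$ contains no line, and let $C_+$ be the convex hull of the rational points of $\bar C$. We write $x\leq y$ if $y-x\in\bar C$. Intervals for this order are compact. Relative interiors are denoted by $\Int$.

\begin{theorem}[{\cite[Theorem 3.8, Proposition-Definition 4.1, Application 4.14]{Loo14}}]\label{thm: Loo}
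Let $\Gamma\subset\mathrm{GL}(\Lambda)$ be a subgroup preserving $C$, and let $\Pi,\Pi'\subset C_+$ be rational polyhedral cones.
\begin{enumerate}
\item The set of cones $\{\gamma\Pi\cap\Pi'\mid\gamma\in\Gamma\}$ is finite.
\item If $C\subset\Gamma\cdot\Pi$, then $\Gamma\cdot\Pi=C_+$, and $\Gamma$ has a rational polyhedral fundamental domain in $C_+$.
\end{enumerate}
\end{theorem}

Thus $X$ has the nef cone property if and only if $\Amp(X)\subset\Gamma_A(X)\cdot\Pi$ for some rational polyhedral cone $\Pi\subset\Nef(X)$.

\begin{lemma}\label{lem: coset}
Let a group $\Gamma$ act on $V$ and on another set. Let $o$ be an element of that set, with stabilizer $G$. Let $\Pi\subset V$ and $\mathcal A\subset\Gamma\cdot\Pi$. If the set $\{\gamma^{-1}o\mid\gamma\Pi\cap\mathcal A\neq\emptyset\}$ is finite, then $\mathcal A\subset G\cdot(\gamma_1\Pi\cup\dots\cup\gamma_m\Pi)$ for some $\gamma_1,\dots,\gamma_m\in\Gamma$.
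\end{lemma}

\begin{proof}
Write the finite set as $\{\gamma_k^{-1}o\}$. If $x\in\mathcal A\cap\gamma\Pi$, then $\gamma^{-1}o=\gamma_k^{-1}o$ for some $k$. Hence $\gamma\in G\gamma_k$ and $x\in G\gamma_k\Pi$.
\end{proof}

In the next lemma, the eigenvectors are allowed to approach the boundary of $C$.

\begin{lemma}\label{lem: operators}
Let $\Pi\subset\bar C$ be a rational polyhedral cone and let $d\geq1$. Only finitely many linear maps $q\colon V\to V$ satisfy both of the following conditions:
\begin{enumerate}
\item $q\Lambda\subset\Lambda$, $q^2=dq$, and $qx\geq x$ for all $x\in\bar C$;
\item $qx=dx$ for some $x\in\Pi\cap C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $q_1,q_2,\dots$ are distinct such maps, with eigenvectors $x_i\in\Pi\cap C$. By (1), each $q_i$ preserves the order. For $z\in\Pi$, let $F_z$ be the face of $\Pi$ with $z\in\Int(F_z)$. We first observe:
\begin{itemize}
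\item[$(*)$] If the sequence $q_iz$ is bounded, then the restrictions of the $q_i$ to the span of $F_z$ form a finite set.
\end{itemize}
Indeed, each $e\in F_z$ satisfies $0\leq e\leq cz$ for some $c$, so $0\leq q_ie\leq cq_iz$. The restrictions are thus bounded integral maps on a rational subspace.

Consider the points $x\in\Pi$ such that $q_ix=dx$ for infinitely many $i$. The origin is one of them. Choose such an $x$ with $\dim F_x$ maximal. After passing to a subsequence, $q_ix=dx$ for all $i$, and by $(*)$ all $q_i$ agree on the span of $F_x$. Let $U$ be the subspace of this span on which they act as multiplication by $d$.

If $x\in C$, then each $v\in V$ satisfies $-cx\leq v\leq cx$ for some $c$. The $q_i$ are then bounded, which is impossible. Hence $x\notin C$, and so $F_x\cap C=\emptyset$. Since $U\cap\Pi\subset F_x$, we get $x_i\notin U$. Write $x_i=u_i+\lambda_iy_i$, where $u_i\in U$, $\lambda_i>0$, and $y_i$ is a unit vector in a fixed complement of $U$. Then $q_iy_i=dy_i$, and we may assume that $y_i\to y\notin U$.

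Let $\Pi$ be cut out by finitely many linear inequalities $\ell_j\geq0$. If $\ell_j(x)=0$, then $\ell_j$ vanishes on $U$, so $\ell_j(y_i)\geq0$. Therefore, for a fixed large $c$, the points
\[
z_i=cx+y_i\quad\text{and}\quad z=cx+y
\]
lie in $\Pi$, and $F_z\supset F_x$. Fix $0<\epsilon<1$. For $i\gg0$ we have $z_i-(1-\epsilon)z\in\Pi$. Indeed, the forms $\ell_j$ that vanish at $z$ are non-negative at $z_i$, and the others are handled by continuity. Consequently,
\[
0\leq(1-\epsilon)q_iz\leq q_iz_i=dz_i\qquad(i\gg0).
\]
By $(*)$, we may assume that $z'=q_iz$ does not depend on $i$. Letting $i\to\infty$ and then $\epsilon\to0$, we find that $w=dz-z'$ lies in $\bar C$. On the other hand,
\[
w\leq q_iw=dq_iz-q_i^2z=0.
\]
Thus $w=0$, that is, $q_iz=dz$. The maximality of $\dim F_x$ gives $F_z=F_x$. Hence $z\in U$ and $y\in U$, a contradiction.
\end{proof}

\subsection{Finite generation and MKD spaces}

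For $\Q$-divisors $D_1,\dots,D_r$ on $X$, not necessarily $\Q$-Cartier, set
\[
R(X;D_1,\dots,D_r)=\bigoplus_{m\in\Z_{\geq0}^r}H^0\big(X,\lfloor m_1D_1+\dots+m_rD_r\rfloor\big).
\]
Finite generation of this ring is unaffected by $\Q$-linear equivalence and depends only on the cone spanned by the $D_i$. It passes to rational polyhedral subcones, and it can be checked on a finite cover by such subcones. These are standard properties of Veronese subrings; see \cite[\S 1.1.2]{ADHL15}. We consider two conditions, the second only for $\Q$-factorial $X$.
\begin{itemize}
\item[(F)] $R(X;D_1,\dots,D_r)$ is finitely generated for all effective $\Q$-divisors $D_1,\dots,D_r$.
\item[(P)] $\Bigc(X)\subset\Gamma_B(X)\cdot\Pi$ for some rational polyhedral cone $\Pi\subset\Eff(X)$.
\end{itemize}
Both are invariant under isomorphisms in codimension $1$. As $\Eff(X)\subset\Bigc(X)_+$, condition (P) implies $\Gamma_B(X)\cdot\Pi=\Eff(X)$ by Theorem~\ref{thm: Loo}.

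We need the following results.

\begin{theorem}[{\cite[Theorems 1.4, 1.6 and 1.7]{CLLZ25}}]\label{thm: CLLZ}
Suppose that $X$ satisfies (1), (2) and (4) of Definition~\ref{def: MKD}.
\begin{enumerate}
\item A cone spanned by finitely many effective Cartier divisors is a finite union of relatively open rational polyhedral cones, in each of which all divisors have the same weak minimal models.
\item $X$ is an MKD space if and only if $\Eff(X)=\Gamma_B(X)\cdot\Pi$ for a rational polyhedral cone $\Pi$. In this case, $X$ has the nef cone property.
\item If $X$ is an MKD space and $X\dashrightarrow Y$ is a birational contraction onto a $\Q$-factorial variety, then $Y$ is an MKD space.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.4]{KKL16}}]\label{thm: KKL}
Let $X$ be $\Q$-factorial. Let $D_1,\dots,D_r$ be effective $\Q$-divisors whose classes span $N^1(X)$ and whose cone $\mathcal C$ contains an ample divisor. Assume that $R(X;D_1,\dots,D_r)$ is finitely generated, and that so is $R(X;D)$ for each $\Q$-divisor $D$ numerically equivalent to a divisor in $\Int(\mathcal C)$. Then $\mathcal C$ is a finite union of cones $\mathcal C_i$ with rational polyhedral closures, such that all divisors in $\mathcal C_i$ have a common good minimal model.
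\end{theorem}

\begin{proposition}\label{prop: criterion}
Let $X$ be $\Q$-factorial. Then $X$ satisfies {\rm(F)} if and only if it satisfies (2) and (4) of Definition~\ref{def: MKD}. Hence $X$ is an MKD space if and only if it satisfies {\rm(F)} and {\rm(P)}.
\end{proposition}

\begin{proof}
Assume (2) and (4). Take a cone of the decomposition in Theorem~\ref{thm: CLLZ}~(1), and a good minimal model $X\dashrightarrow X'$ of one of its divisors. This is a weak minimal model of every divisor in the closure of the cone. Hence all these divisors become semi-ample on $X'$, and their section rings are unchanged. The ring of finitely many semi-ample divisors is finitely generated \cite[Lemma 2.8]{HK00}. This gives (F).

Assume (F). Any finite set of effective $\Q$-divisors can be enlarged so that Theorem~\ref{thm: KKL} applies, because a big $\Q$-divisor is $\Q$-linearly equivalent to an effective one. This gives (2).

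For (4), let $P$ and $D$ be as in Section~\ref{subsec: notation}, and choose $\mathcal C$ whose image in $N^1(X)$ contains $P$. Let $K_i$ be the image of the closure of $\mathcal C_i$, and let $X_i$ be the corresponding model. Being a weak minimal model is a closed numerical condition on the divisor. Thus every effective divisor with class in $K_i$ has $X_i$ as a weak minimal model, and is semi-ample on it. Let $B\geq0$ have class in $P$, and choose $K_i$ containing $[B]$. If $[B]$ is close enough to $[D]$, then $K_i$ also contains $[D]$ and $2[B]-[D]$. Hence each curve on $X_i$ that has degree zero on the transform of $B$ has degree zero on the transform of $D$. This gives the required factorization.

The last assertion follows from Theorem~\ref{thm: CLLZ}~(2).
\end{proof}

The next two lemmas are standard (cf.\ \cite{Oka16}).

\begin{lemma}\label{lem: F descends}
Let $\pi\colon Z\to Y$ be finite and surjective. If $Z$ satisfies {\rm(F)}, then so does $Y$.
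\end{lemma}

\begin{proof}
The normalized trace of $\C(Z)/\C(Y)$ maps $R(Z;\pi^*D_1,\dots,\pi^*D_r)$ onto its subring $R(Y;D_1,\dots,D_r)$, and is linear over this subring. A direct summand of a Noetherian ring is Noetherian. Being positively graded over $\C$, the subring is finitely generated.
\end{proof}

\begin{lemma}\label{lem: Q-fact}
If $Y$ satisfies {\rm(F)}, then it has a small $\Q$-factorialization.
\end{lemma}

\begin{proof}
Suppose that a prime divisor $D$ is not $\Q$-Cartier. Let $A$ be an effective ample Cartier divisor. Localizing $R(Y;A,D)$ shows that $\bigoplus_{m\geq0}\cO_Y(mD)$ is a finitely generated $\cO_Y$-algebra. Its relative $\Proj$ is a small projective modification on which $D$ is $\Q$-Cartier \cite[Lemma 6.2]{KM98}. This modification has larger Picard number and still satisfies (F). We repeat the construction. It stops because every variety obtained is a birational contraction of a fixed resolution of $Y$, whose Picard number is therefore an upper bound.
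\end{proof}

\section{MKD spaces under finite morphisms}\label{sec: finite}

\subsection{Rigidity of finite images}

\begin{proposition}\label{prop: rigidity}
Let $A$ be an ample Cartier divisor on $Z$, and let $d\geq1$. Consider the pairs $(Y,\beta)$, with $\beta\in N^1(Y)$, for which there is a finite surjective morphism $\varphi\colon Z\to Y$ of degree $d$ with $\varphi^*\beta=[A]$. These pairs form finitely many isomorphism classes.
\end{proposition}

\begin{proof}
Step 1. We parametrize the pairs by a scheme of finite type.

Let $S=Z^d/\mathfrak S_d$. Fix an ample line bundle $L$ on $S$ whose pullback to $Z^d$ is numerically $c\sum_i\mathrm{pr}_i^*A$, for some integer $c>0$. Given $\varphi$, let $\tilde Z$ be the normalization of $Y$ in a Galois closure of $\C(Z)/\C(Y)$. The $d$ morphisms $\tilde Z\to Z$ over $Y$ define a Galois-invariant morphism $\tilde Z\to S$. As $Y$ is normal, it descends to $\sigma\colon Y\to S$. The cycle $\sigma(y)$ is supported on $\varphi^{-1}(y)$, so $\sigma$ is injective. Hence $Y$ is the normalization of $\sigma(Y)$. Pulling back to $\tilde Z$ shows that $[\sigma^*L]=cd\beta$.

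Thus $\psi=\sigma\circ\varphi\colon Z\to S$ determines $(Y,\beta)$. Since $\psi^*L\equiv cdA$, the graph of $\psi$ has Hilbert polynomial $m\mapsto\chi(Z,m(1+cd)A)$ with respect to $A\boxtimes L$. Therefore all these morphisms $\psi$ form a subset $\mathcal T$ of a finite type subscheme of $\mathrm{Hom}(Z,S)$.

\medskip

\noindent Step 2. We put the targets in a family.

Let $T$ be an irreducible subvariety of this scheme in which $\mathcal T\cap T$ is dense. By Noetherian induction, it is enough to show that, after shrinking $T$, all points of $\mathcal T\cap T$ give isomorphic pairs.

We may assume that $T$ is smooth and affine, and that the universal morphism $Z\times T\to S\times T$ is finite. Let $\cY$ be the normalization of its image. We obtain finite morphisms over $T$
\[
Z\times T\xrightarrow{\ \Phi\ }\cY\longrightarrow S\times T,
\]
with $\Phi$ surjective. After shrinking $T$, each fiber $\cY_t$ is normal and maps birationally onto $\psi_t(Z)$. So for $t\in\mathcal T\cap T$, the corresponding pair is $(\cY_t,\frac1{cd}[L_t])$, where $L_t$ is the pullback of $L$.

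\medskip

\noindent Step 3. We show that the family is locally trivial.

Let $\partial$ be a vector field on $T$, and extend it to $Z\times T$ by the product structure. As $\cY$ is normal, the field trace maps $\Phi_*\cO_{Z\times T}$ to $\cO_\cY$. For a local section $a$ of $\cO_\cY$, set
\[
\delta(a)=\frac1{\deg\Phi}\Tr\big(\partial(\Phi^*a)\big).
\]
The trace is $\cO_\cY$-linear, so $\delta(ab)=a\delta(b)+b\delta(a)$. Moreover, $\delta(a)=\partial a$ if $a$ comes from $T$. Hence every vector field on $T$ lifts to $\cY$.

A vector field on a possibly singular complex space has a local flow \cite{Kau65}. As $\cY\to T$ is proper, the flow of a lift is defined for small times on a neighborhood of any given fiber. Choose vector fields that form a basis of the tangent space at a point of $T$. Composing the flows of their lifts trivializes $\cY\to T$ over an analytic neighborhood of that point. In this trivialization, $c_1(L_t)\in H^2(\cY_t,\Z)$ is constant. By GAGA, the isomorphism class of $(\cY_t,[L_t])$ is locally constant in $t$. It is constant because $T$ is connected.
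\end{proof}

\subsection{Descent of symmetries}\label{subsec: symmetries}

Let $\pi\colon X\to Y$ be a generically finite surjective morphism of degree $d$. We treat two settings together.
\begin{itemize}
\item[(A)] The morphism $\pi$ is finite. Here $\Gamma=\Gamma_A$, and $\Lambda_X,\Lambda_Y$ are the lattices of classes of Cartier divisors.
\item[(B)] The varieties $X$ and $Y$ are $\Q$-factorial and satisfy (F), and $\pi$ contracts no divisor. Here $\Gamma=\Gamma_B$, and $\Lambda_X,\Lambda_Y$ are the lattices of classes of Weil divisors.
\end{itemize}
In both settings, $\pi^*$ and $\pi_*$ act on numerical classes, and preserve the lattices and the effective cones. In (A), the map $\pi_*$ is given by the norm. Set
\[
q=\pi^*\pi_*\colon N^1(X)\to N^1(X).
\]
We have $\pi_*\pi^*=d$, and $\pi^*\pi_*D-D$ is effective for every effective $D$. Hence $q$ satisfies condition (1) of Lemma~\ref{lem: operators} for $C=\Bigc(X)$, and so do its conjugates under $\Gamma(X)$. The $d$-eigenspace of $q$ is $\pi^*N^1(Y)$.

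Let $G$ be the centralizer of $q$ in $\Gamma(X)$. An element $h\in G$ acts on $N^1(Y)$ by $h_Y=\frac1d\pi_*h\pi^*$. This is a group action, and
\[
\pi^*h_Y=h\pi^*,\qquad h_Y\Eff(Y)=\Eff(Y),\qquad h_Y\Lambda_Y\subset\tfrac1d\Lambda_Y.
\]

\begin{theorem}\label{thm: symmetries}
In settings {\rm(A)} and {\rm(B)}, the subgroup $G_0=\{h\in G\mid h_Y\in\Gamma(Y)\}$ has finite index in $G$.
\end{theorem}

\begin{proof}
Fix an ample Cartier divisor $H$ on $Y$. We claim that the classes $h_Y[H]$, $h\in G$, lie in finitely many $\Gamma(Y)$-orbits. Write $h=g_*$, where $g$ is an automorphism of $X$ in (A) and a pseudo-automorphism in (B).

In setting (A), the morphism $\pi\circ g$ is finite of degree $d$, and it pulls $h_Y[H]$ back to $[\pi^*H]$. The claim follows from Proposition~\ref{prop: rigidity}.

In setting (B), let $X\to Z\to Y$ be the Stein factorization, and let $A$ be the pullback of $H$ to $Z$. Then $A$ is ample and $X\to Z$ is small. Choose an effective $\Q$-divisor $B$ in the big class $h_Y[H]$, and put $A'=g_*^{-1}\pi^*B$. This divisor is effective and numerically equivalent to $\pi^*H$. It is nef and has a good minimal model by Proposition~\ref{prop: criterion}, so it is semi-ample. It contracts the same curves as $\pi^*H$. Therefore $\Proj R(X;A')=Z$, and $A'$ descends to an ample $\Q$-Cartier divisor $A'_Z\equiv A$.

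The extension of finitely generated graded rings
\[
R(Y;B)\subset R(X;\pi^*B)\overset{g^*}{\simeq}R(X;A')
\]
is integral. Indeed, the coefficients of the characteristic polynomial of a homogeneous element over $\C(Y)$ lie in $R(Y;B)$. We obtain a finite surjective morphism
\[
\varphi_h\colon Z\to Y_h=\Proj R(Y;B).
\]
As $B$ is big, $Y_h$ is birational to $Y$, and $\varphi_h$ agrees with $\pi\circ g$ on function fields. In particular, it has degree $d$.

The prime divisors of $Y_h$ are the images of those of $Z$. Now $Z$ and $X$ have the same prime divisors, $g$ permutes them, and their images under $\pi$ are the prime divisors of $Y$. Hence $Y\dashrightarrow Y_h$ is an isomorphism in codimension $1$. The transform $B_h$ of $B$ satisfies $\varphi_h^*B_h=A'_Z$. Taking norms shows that $B_h$ is $\Q$-Cartier.

By Proposition~\ref{prop: rigidity}, the pairs $(Y_h,[B_h])$ form finitely many isomorphism classes. An isomorphism $(Y_{h'},[B_{h'}])\simeq(Y_h,[B_h])$ gives a pseudo-automorphism
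\[
Y\dashrightarrow Y_{h'}\simeq Y_h\dashrightarrow Y
\]
that sends $h'_Y[H]$ to $h_Y[H]$. This proves the claim.

Let $\Sigma$ be the set of $s\in\mathrm{GL}(N^1(Y))$ that fix $[H]$, preserve $\bEff(Y)$, and map $\Lambda_Y$ into $d^{-2}\Lambda_Y$. The first two conditions make $\Sigma$ bounded, so the third makes it finite. By the claim, there are $h_1,\dots,h_r\in G$ such that every $h\in G$ satisfies $h_Y[H]=u\,h_{j,Y}[H]$ for some $j$ and some $u\in\Gamma(Y)$. Then $h_{j,Y}^{-1}u^{-1}h_Y\in\Sigma$. Thus the image of $G$ lies in the finitely many cosets $\Gamma(Y)h_{j,Y}s$ with $s\in\Sigma$. This proves the theorem.
\end{proof}

\begin{corollary}\label{cor: finite}
In setting {\rm(A)}, if $X$ has the nef cone property, then so does $Y$. In setting {\rm(B)}, if $X$ satisfies {\rm(P)}, then so does $Y$.
\end{corollary}

\begin{proof}
Let $\Omega$ denote the ample cone in (A) and the big cone in (B). Choose a rational polyhedral cone $\Pi$, contained in $\Nef(X)$ or $\Eff(X)$ respectively, with $\Omega(X)\subset\Gamma(X)\cdot\Pi$. Put $\mathcal A=\pi^*\Omega(Y)\subset\Omega(X)$.

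If $\gamma\Pi$ meets $\mathcal A$, then $\gamma^{-1}q\gamma$ has a $d$-eigenvector in $\Pi\cap\Bigc(X)$. By Lemma~\ref{lem: operators}, there are only finitely many such conjugates of $q$. Apply Lemma~\ref{lem: coset} with $o=q$, and then split $G$ into finitely many cosets of $G_0$. We find $\gamma_1,\dots,\gamma_m\in\Gamma(X)$ such that
\[
\pi^*\Omega(Y)\subset G_0\cdot(\gamma_1\Pi\cup\dots\cup\gamma_m\Pi).
\]
The cone $\Pi_Y=\sum_k(\pi^*)^{-1}(\gamma_k\Pi)$ is rational polyhedral. It lies in $\Nef(Y)$ or $\Eff(Y)$ respectively, and $\Omega(Y)\subset\Gamma(Y)\cdot\Pi_Y$.
\end{proof}

\section{MKD spaces under fibrations}\label{sec: fibrations}

\subsection{Models with prescribed divisors}

A pseudo-automorphism that preserves a fibration $X\to Z$ acts birationally on $Z$, but it may contract divisors there. We therefore pass to a model of $Z$ on which every vertical divisor of $X$ has a divisor as its image.

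Let $\cV$ be a set of normalized divisorial valuations of $K=\C(Z)$, consisting of all prime divisors of $Z$ and finitely many others. For a finite formal sum $D=\sum_{w\in\cV}a_ww$, put
\[
H^0_\cV(D)=\{s\in K\mid w(s)+a_w\geq0\text{ for all }w\in\cV\}.
\]

\begin{lemma}\label{lem: model}
Suppose that $\bigoplus_{m\geq0}H^0_\cV(mD)$ is finitely generated for every effective integral $D$. Then $K$ has a normal projective model whose set of prime divisors is $\cV$.
\end{lemma}

\begin{proof}
Take a resolution $W\to Z$ on which all members of $\cV$ are divisors. Let $H$ be a general very ample divisor on $W$, so that its components lie in $\cV$. The ring $R=\bigoplus_mH^0_\cV(mH)$ is normal, has $R_0=\C$, and contains $R(W;H)$. Hence $\Proj R$ is a normal projective model of $K$. For $0\neq s\in R_m$ with $m>0$, its affine chart has coordinate ring
\[
(R_s)_0=\bigcap_w\cO_w,
\]
where $w$ runs over the members of $\cV$ outside the support of $\ddiv(s)+mH$. Every localization of a Krull domain at a prime of height one occurs in any defining family of discrete valuation rings \cite[Theorem 12.3]{Mat86}. So the prime divisors of $\Proj R$ belong to $\cV$.

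Conversely, let $w\in\cV$. Choose $s\in H^0(W,H)$ such that $\ddiv(s)+H$ does not contain $w$, and let $W_s$ be the affine complement of this divisor. Then $\cO(W_s)\subset(R_s)_0\subset\cO_w$. As $\cO_w$ is a localization of $\cO(W_s)$, it is a localization of $(R_s)_0$. Thus $w$ is a prime divisor of $\Proj R$.
\end{proof}

\subsection{Cones of the base}

\begin{proposition}\label{prop: fibration}
Let $f\colon X\to Z$ be a fibration from an MKD space. Then $Z$ has a small $\Q$-factorialization which is an MKD space.
\end{proposition}

\begin{proof}
Put $n=\dim X$, $k=\dim Z$ and $K=\C(Z)$. We may assume that $k>0$.

\medskip

\noindent Step 1. We construct an auxiliary model $Z'$.

A prime divisor $E$ on $X$ is vertical if $f(E)\neq Z$. In this case, $\ord_E$ is non-trivial on $K$. By Abhyankar's inequality, $\ord_E|_K=e_Ew_E$ for a positive integer $e_E$ and a normalized divisorial valuation $w_E$. The set $\cV$ of all $w_E$ consists of the prime divisors of $Z$ and finitely many other valuations. For $w\in\cV$, let $n_w$ be the finite number of $E$ with $w_E=w$. Define linear maps between formal sums on $\cV$ and vertical divisors by
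\[
f^\sharp w=\sum_{w_E=w}e_EE,\qquad f_\sharp E=\frac{1}{n_{w_E}e_E}\,w_E.
\]
They preserve effectivity, and $f_\sharp f^\sharp$ is the identity.

A rational function on $X$ with only vertical poles lies in $K$. Hence $H^0(X,\lfloor f^\sharp D\rfloor)=H^0_\cV(D)$. As $X$ satisfies (F), Lemma~\ref{lem: model} gives a model $Z'$ of $K$ whose set of prime divisors is $\cV$. The same equality shows that $Z'$ satisfies (F). By Lemma~\ref{lem: Q-fact}, we may take $Z'$ to be $\Q$-factorial.

\medskip

\noindent Step 2. We show that $f_\sharp$ preserves numerical equivalence.

Numerical triviality is a rational linear condition, so it suffices to consider a vertical $\Q$-divisor $N\equiv0$. Take a common resolution $W$ of $Z$ and $Z'$, and a resolution $\tilde X\to X$ with a fibration $\tilde f\colon\tilde X\to W$. Let $\tilde N$ be the pullback of $N$. Choose a $\Q$-divisor $M_W$ on $W$ such that each prime divisor of $W$ is dominated by a prime divisor outside the support of $\tilde N-\tilde f^*M_W$. This difference is vertical and numerically trivial over $W$. By the negativity lemma for very exceptional divisors \cite[Lemma 3.3]{Bir12}, a divisor with these three properties is zero.

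So $\tilde N=\tilde f^*M_W$ and $M_W\equiv0$. The pushforward $M$ of $M_W$ to $Z'$ is numerically trivial. Comparing coefficients gives $N=f^\sharp M$. Hence $f_\sharp N=M\equiv0$.

\medskip

\noindent Step 3. We show that $Z'$ satisfies (P).

Let $\Theta\subset N^1(X)$ be the cone of classes of effective vertical $\R$-divisors. If $k=n$, then $\Theta=\Eff(X)$. If $k<n$, take ample divisors $A$ on $Z$ and $H$ on $X$. Intersection with $(f^*A)^k\cdot H^{n-k-1}$ is zero on vertical prime divisors and positive on all the others. In both cases, $\Theta$ is a face of $\Eff(X)$ cut out by a rational linear form, and a prime divisor is vertical if and only if its class lies in $\Theta$.

By Step 2, $f_\sharp$ gives a rational linear map from the span of $\Theta$ onto $N^1(Z')$. It maps $\Theta$ onto $\Eff(Z')$, and hence $\Int(\Theta)$ onto $\Bigc(Z')$.

Write $\Eff(X)=\Gamma_B(X)\cdot\Pi$ with $\Pi$ rational polyhedral. Suppose that $x\in\Pi\cap\gamma^{-1}\Int(\Theta)$. Then $\gamma^{-1}\Theta$ is the smallest face of $\Eff(X)$ containing $x$. It depends only on the smallest face of $\Pi$ containing $x$, so there are finitely many possibilities for it. By Lemma~\ref{lem: coset}, there is a rational polyhedral cone $\Pi_\Theta=\sum_j(\Theta\cap\gamma_j\Pi)$ whose translates under the stabilizer of $\Theta$ cover $\Int(\Theta)$.

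Let $g\in\PsAut(X)$ stabilize $\Theta$. Then $g$ permutes the vertical prime divisors. It therefore preserves $K$, whose non-zero elements are the functions with vertical divisor. The induced automorphism of $K$ permutes $\cV$ and respects the numbers $e_E$ and $n_w$. Thus it defines $g'\in\PsAut(Z')$ with $f_\sharp g_*=g'_*f_\sharp$. It follows that
\[
\Bigc(Z')\subset\Gamma_B(Z')\cdot f_\sharp\Pi_\Theta.
\]
Hence $Z'$ is an MKD space by Proposition~\ref{prop: criterion}.

\medskip

\noindent Step 4. We return to $Z$.

Let $E_1,\dots,E_s$ be the prime divisors of $Z'$ that are not divisors of $Z$. Let $D_i$ be effective divisors on $Z$, with strict transforms $D_i'$ on $Z'$. Forgetting the last $s$ gradings gives a surjection
\[
R(Z';D_1',\dots,D_r',E_1,\dots,E_s)\to R(Z;D_1,\dots,D_r).
\]
So $Z$ satisfies (F), and it has a small $\Q$-factorialization by Lemma~\ref{lem: Q-fact}. This is a birational contraction of $Z'$, and hence an MKD space by Theorem~\ref{thm: CLLZ}~(3).
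\end{proof}

\subsection{Arbitrary surjective morphisms}

\begin{proof}[Proof of Theorem \ref{thm: image}]
Let $X\to Z\to Y$ be the Stein factorization. By Proposition~\ref{prop: fibration}, $Z$ has a small $\Q$-factorialization $Z_0$ that is an MKD space. In particular, $Z$ satisfies (F). By Lemmas~\ref{lem: F descends} and~\ref{lem: Q-fact}, $Y$ satisfies (F) and has a small $\Q$-factorialization $Y_1$.

The normalization of $Y_1$ in $\C(Z)$ has the same prime divisors as $Z$. So it satisfies (F) and has a small $\Q$-factorialization $Z_1$. Being isomorphic to $Z_0$ in codimension $1$, the variety $Z_1$ satisfies (P). The morphism $Z_1\to Y_1$ is in setting (B), so $Y_1$ satisfies (P) by Corollary~\ref{cor: finite}. By Proposition~\ref{prop: criterion}, $Y_1$ is an MKD space. If $Y$ is $\Q$-factorial, then $Y_1=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nef}]
By the Stein factorization and Corollary~\ref{cor: finite}, we may assume that the morphism $f\colon X\to Y$ is a fibration. Write $\Nef(X)_+=\Gamma_A(X)\cdot\Pi$ with $\Pi$ rational polyhedral. Put $\mathcal A=f^*\Amp(Y)\subset\Nef(X)_+$, and let $o$ be the set of numerical classes of curves contracted by $f$.

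If $x\in\Pi\cap\gamma^{-1}\mathcal A$, then $\gamma^{-1}o$ is the set of classes of curves of degree zero on $x$. As $\Pi\subset\Nef(X)$, this set depends only on the smallest face of $\Pi$ containing $x$. By Lemma~\ref{lem: coset}, we have $\mathcal A\subset G\cdot(\gamma_1\Pi\cup\dots\cup\gamma_m\Pi)$, where $G$ is the stabilizer of $o$. An automorphism of $X$ that preserves $o$ descends to an automorphism of $Y$ by the rigidity lemma. Hence the $\Gamma_A(Y)$-translates of the rational polyhedral cone $\sum_j(f^*)^{-1}(\gamma_j\Pi)\subset\Nef(Y)$ cover $\Amp(Y)$.
\end{proof}

\section{Cox rings of MKD spaces}\label{sec: cox}

In this section, $X$ is $\Q$-factorial and $\Cl(X)$ is finitely generated. Then numerical and $\Q$-linear equivalence agree for $\Q$-divisors, and $\Cl(X)\to N^1(X)$ has finite kernel. Put
\[
R=\Cox(X)=\bigoplus_{D\in\Cl(X)}H^0(X,D).
\]
For a graded subalgebra $B\subset R$ and a rational polyhedral cone $\sigma\subset N^1(X)$, let $B_\sigma$ be the sum of the pieces $B_D$ with $[D]\in\sigma$. If $B$ is finitely generated, then so is $B_\sigma$, by Gordan's lemma.

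\begin{lemma}\label{lem: cox}
\begin{enumerate}
\item The graded automorphisms of $R$ induce exactly the group $\Gamma_B(X)$ on $N^1(X)$.
\item $X$ satisfies {\rm(F)} if and only if $R_\sigma$ is finitely generated for every rational polyhedral cone $\sigma\subset\Eff(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we use the basic properties of Cox rings in \cite[\S\S 1.4, 1.5]{ADHL15}. Up to graded isomorphism, $R$ depends only on $\C(X)$ and the set of prime divisors. So every pseudo-automorphism lifts to a graded automorphism. Conversely, the non-zero homogeneous elements of $R$ modulo scalars form the monoid of effective Weil divisors, and $\C(X)$ is the field of quotients of homogeneous elements of equal degree. A graded automorphism therefore acts compatibly on $\C(X)$ and on the set of prime divisors. It thus defines a pseudo-automorphism with the same action on $\Cl(X)$.

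For (2), assume (F). Choose Weil divisors $D_1,\dots,D_r$ that generate the monoid of classes lying over $\sigma$. Each is $\Q$-linearly equivalent to an effective divisor. Hence $R(X;D_1,\dots,D_r)$ is finitely generated, and it surjects onto $R_\sigma$. Conversely, let $D_1,\dots,D_r$ be effective Weil divisors, and let $\sigma$ be spanned by their classes. Then $R(X;D_1,\dots,D_r)$ is the degree zero part of $R_\sigma[t_1,\dots,t_r]$, where $\deg t_i=-D_i$. It is finitely generated if $R_\sigma$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cox}]
Suppose that $X$ is an MKD space, and write $\Eff(X)=\Gamma_B(X)\cdot\Pi$ with $\Pi$ rational polyhedral. By Proposition~\ref{prop: criterion} and Lemma~\ref{lem: cox}, the algebra $R_\Pi$ is finitely generated, and each graded piece of $R$ lies in one of its images.

Conversely, suppose that $R=\sum_gg(B)$, where $B$ is a finitely generated graded subalgebra and $g$ runs over the graded automorphisms. Let $\Pi\subset\Eff(X)$ be spanned by the degrees of finitely many non-zero homogeneous generators of $B$. If $R_D\neq0$, then $g(B)_D\neq0$ for some $g$. So $\Gamma_B(X)\cdot\Pi$ contains all rational points of $\Eff(X)$.

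Let $\sigma\subset\Eff(X)$ be a rational polyhedral cone. By Theorem~\ref{thm: Loo}~(1), there are only finitely many cones $\gamma\Pi\cap\sigma$. Their union is closed and contains the rational points of $\sigma$, so it equals $\sigma$. Every effective class lies in some such $\sigma$. This proves (P).

It remains to show that $R_\sigma$ is finitely generated. It is spanned by the subalgebras
\[
g(B)_\sigma=g(B_\tau),\qquad\tau=\Pi\cap g^{-1}\sigma.
\]
Only finitely many cones $\tau$ occur, by Theorem~\ref{thm: Loo}~(1). Choose finitely many homogeneous generators of each $B_\tau$, and let $b_1,\dots,b_s\in N^1(X)$ be all their numerical degrees. Then $R_\sigma$ is generated by homogeneous elements with numerical degrees in
\[
\sigma\cap\bigcup_{j=1}^s\Gamma_B(X)\cdot b_j.
\]
This set is finite. Indeed, Theorem~\ref{thm: Loo}~(1) shows that only finitely many translates of the ray $\R_{\geq0}b_j$ lie in $\sigma$. Each of them contains just one translate of $b_j$, since $\Gamma_B(X)$ preserves a lattice. As the graded pieces of $R$ are finite-dimensional, $R_\sigma$ is finitely generated. By Lemma~\ref{lem: cox}, $X$ satisfies (F), and it is an MKD space by Proposition~\ref{prop: criterion}.
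\end{proof}

\section{Examples and open questions}\label{sec: examples}

The proof of Proposition~\ref{prop: rigidity} divides by the degree. The following example shows that the hypothesis on the characteristic cannot be dropped.

\begin{example}\label{eg: char p}
Let $E$ be an elliptic curve with $\mathrm{End}(E)=\Z$ over an algebraically closed field of characteristic $p\geq3$, and let $X=E\times E$. Then $\Nef(X)$ is the cone of positive semi-definite binary quadratic forms. By reduction theory for $\mathrm{GL}_2(\Z)$, the surface $X$ has the nef cone property.

Let $X\to X^{(p)}$ be the relative Frobenius morphism, and let $L$ be very ample on $X^{(p)}$. Let $Y\to X^{(p)}$ be the cover $z^p=s$, where $s$ is a general section of $L^{\otimes p}$. Then $Y$ is normal, and $K_Y$ is the pullback of $(p-1)L$. The Frobenius morphism factors as $X\to Y\to X^{(p)}$, so $\Nef(Y)\simeq\Nef(X)$ is not polyhedral. But $\Gamma_A(Y)$ fixes the ample class $K_Y$ and is therefore finite. Hence the finite image $Y$ of $X$ does not have the nef cone property.
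\end{example}

\begin{example}
The bound $d$ in Theorem~\ref{thm: finiteness} is necessary, since an elliptic curve is isogenous to infinitely many non-isomorphic curves. The converses of Theorems~\ref{thm: image} and~\ref{thm: nef} fail, since every projective variety is finite over a projective space.
\end{example}

\begin{question}
In Theorem~\ref{thm: cox}, is it enough that the images of the subalgebra generate $\Cox(X)$ as an algebra?
\end{question}

\begin{question}
Does Theorem~\ref{thm: image} hold for the MKD fiber spaces of \cite{CLLZ25}? Relative effective cones may contain lines, so Lemma~\ref{lem: operators} does not apply to them directly.
\end{question}

\section{Application to the finiteness of images}\label{sec: applications}

In Section~\ref{sec: finite}, we applied Lemma~\ref{lem: operators} to the conjugates of one operator. We now apply it to all finite morphisms of a given degree at once.

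\begin{proof}[Proof of Theorem \ref{thm: finiteness}]
Write $\Nef(X)_+=\Gamma_A(X)\cdot\Pi$ with $\Pi$ rational polyhedral. Let $f\colon X\to Y$ be as in the statement, with $\dim Y>0$, and let $H$ be an ample Cartier divisor on $Y$. After composing $f$ with an automorphism of $X$, we may assume that $[f^*H]\in\Pi$. Let
\[
X\xrightarrow{\ u\ }Z\xrightarrow{\ \varphi\ }Y
\]
be the Stein factorization, so that $e=\deg\varphi\leq d$. The curves contracted by $u$ are determined by the smallest face of $\Pi$ containing $[f^*H]$. Hence there are finitely many possibilities for $u$, and we may fix both $u$ and $e$.

The cone $\Pi_Z=(u^*)^{-1}\Pi\subset\Nef(Z)$ is rational polyhedral. It contains the ample class $[\varphi^*H]$, which is an $e$-eigenvector of $q=\varphi^*\varphi_*$. By Section~\ref{subsec: symmetries} and Lemma~\ref{lem: operators}, there are finitely many possibilities for $q$. Fix one of them, and fix an ample Cartier divisor $A$ on $Z$ with $q[A]=e[A]$. Every $\varphi$ that gives this operator satisfies
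\[
\varphi^*\big(\tfrac1e\varphi_*[A]\big)=[A].
\]
By Proposition~\ref{prop: rigidity}, the targets of these morphisms form finitely many isomorphism classes.
\end{proof}

\begin{thebibliography}{ADHL15}

\bibitem[ADHL15]{ADHL15} I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface, \emph{Cox rings}, Cambridge University Press, 2015.

\bibitem[Bir12]{Bir12} C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES 115 (2012).

\bibitem[CLLZ25]{CLLZ25} S.~R.~Choi, X.~Li, Z.~Li and C.~Zhou, \emph{On the Morrison-Kawamata dream space and its applications}, arXiv:2512.01516.

\bibitem[Gac25]{Gac25} C.~Gachet, \emph{Well-clipped cones under finite quotients and applications to the cone conjecture}, arXiv:2504.01753.

\bibitem[GLSW]{GLSW} C.~Gachet, H.-Y.~Lin, I.~Stenger and L.~Wang, \emph{The effective cone conjecture}, arXiv:2406.07307.

\bibitem[HK00]{HK00} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).

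\bibitem[Kau65]{Kau65} W.~Kaup, \emph{Infinitesimale Transformationsgruppen komplexer R\"aume}, Math. Ann. 160 (1965).

\bibitem[Kaw97]{Kaw97} Y.~Kawamata, \emph{On the cone of divisors of Calabi-Yau fiber spaces}, Internat. J. Math. 8 (1997).

\bibitem[KKL16]{KKL16} A.-S.~Kaloghiros, A.~K\"uronya and V.~Lazi\'c, \emph{Finite generation and geography of models}, Adv. Stud. Pure Math. 70 (2016).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Loo14]{Loo14} E.~Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. 150 (2014).

\bibitem[Mat86]{Mat86} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mor93]{Mor93} D.~R.~Morrison, \emph{Compactifications of moduli spaces inspired by mirror symmetry}, Ast\'erisque 218 (1993).

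\bibitem[Oka16]{Oka16} S.~Okawa, \emph{On images of Mori dream spaces}, Math. Ann. 364 (2016).

\bibitem[OYZ26]{OYZ26} T.~Oda, J.~I.~Y\'a\~nez and J.~P.~Z\'u\~niga, \emph{Computing Cox rings via the cone conjecture}, arXiv:2607.13032.

\bibitem[PS12]{PS12} A.~Prendergast-Smith, \emph{The cone conjecture for abelian varieties}, J. Math. Sci. Univ. Tokyo 19 (2012).

\bibitem[Ser26]{Ser26} D.~Serebrennikov, \emph{Constructibility aspects of the cone conjecture}, arXiv:2604.27303.

\bibitem[Ste85]{Ste85} H.~Sterk, \emph{Finiteness results for algebraic K3 surfaces}, Math. Z. 189 (1985).

\bibitem[Tot10]{Tot10} B.~Totaro, \emph{The cone conjecture for Calabi-Yau pairs in dimension 2}, Duke Math. J. 154 (2010).

\bibitem[Xu26]{Xu26} F.~Xu, \emph{On the cone conjecture and boundedness of rationally connected pairs}, arXiv:2612.18546.

\end{thebibliography}

\end{document}
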